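# A short proof of interior regularity for convex viscosity solutions of the special Lagrangian equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Shankar and Yuan proved that convex viscosity solutions of the special Lagrangian equation are analytic and satisfy an explicit interior Hessian bound. We give a short proof based on the textbook theory of uniformly elliptic equations. It uses no minimal surface theory, no rotation of nonsmooth potentials, no constant rank argument, and no earlier result about the special Lagrangian equation. It gives the Hessian bound with the optimal, linear exponential, dependence on the oscillation.

## 1. Introduction

Let $\lambda_1\ge\dots\ge\lambda_n$ denote the eigenvalues of a symmetric matrix. The special Lagrangian equation with constant phase $\Theta$ is

$$\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta. \tag{1}$$

**Theorem 1.** *Let $u$ be a convex viscosity solution of (1) in $B_1\subset\mathbb R^n$, $n\ge2$. Then $u$ is real analytic in $B_1$, and*

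$$|D^2u(0)|\le \exp\big[C(n)\,(1+\operatorname{osc}_{B_1}u)\big]. \tag{2}$$

Chen, Shankar and Yuan [CSY, Theorem 1.1] proved this with the bound $C(n)\exp[C(n)\operatorname{osc}_{B_1}u]^{2n-2}$. Their bound follows from (2), because $t\le 1+t^{2n-2}$ for $t\ge0$.

### Previous work

The proof in [CSY] has four parts.

1. The Lewy–Yuan rotation of the gradient graph is extended to nonsmooth potentials, and is shown to preserve supersolutions and convex subsolutions.
2. The rotated potential is shown to be smooth. This uses minimal tangent cones, dimension reduction, Yuan's flatness theorem for cones [Y2], and the $C^{2,\alpha}$ argument of [Y1].
3. Vertical tangent directions are excluded by a constant rank argument, based on a long formula from [WY] for the Laplacian of the largest eigenvalues.
4. The Hessian bound is imported from the a priori estimates of Chen–Warren–Yuan [CWY] and Wang–Yuan [WY], which rest on the Michael–Simon inequalities.

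Later work on convex and semiconvex viscosity solutions, by Bhattacharya–Shankar [BS], Mooney–Shankar [MS] and Fan [F], also starts by rotating the nonsmooth potential. Mooney and Shankar avoid minimal cones, but their theorem requires $\Theta<\pi/2$. In that range convex solutions trivially have bounded Hessian.

For *smooth* convex solutions, Shankar [S] gave a proof of a non-explicit Hessian bound by doubling and compactness. Ding [D, revised version] lowered the exponent $2n-2$ to $n$. Mooney and Shankar obtained exponent $1$ in their range of phases. They also showed that exponential dependence on $\|Du\|_{L^\infty}$ cannot be improved for convex solutions with $\Theta\ge\pi/2$ [MS, Theorem 1.3]. So (2) is optimal up to the value of $C(n)$.

### What is new

We work with the concave equation

$$F(D^2v):=\sum_{i=1}^n f(\lambda_i(D^2v))=\Theta,\qquad f(t)=\begin{cases}\arctan t,& t\ge0,\\ t,& t<0.\end{cases} \tag{3}$$

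This equation appears in the introduction of [CSY]. It is set aside there because its solutions need not be convex and no a priori estimate for it was available. We prove that estimate and obtain the following result, from which Theorem 1 follows at once.

**Theorem 2.** *Let $\Theta\ge0$. Every viscosity solution $u$ of (3) in $B_1$, convex or not, belongs to $C^4(B_1)$ and satisfies (2).*

The proof has two parts.

- **Estimate (§3).** For a $C^4$ solution $v$, a shifted reciprocal of $\lambda_1$ is a supersolution of the linearized equation. That equation is uniformly elliptic in the coordinates $Dv+4nx$. The weak Harnack inequality then gives (2).
- **Approximation (§4).** Every viscosity solution is a locally uniform limit of $C^4$ solutions. We obtain these as Perron envelopes below a smooth obstacle, so no boundary estimates or classical existence theorems are needed.

One estimate thus gives both the regularity and the explicit bound. To my knowledge, (2) is new for general dimension and phase even for smooth convex solutions.

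Several ingredients are borrowed. Inequality (8) below is a Jacobi inequality in the spirit of [CWY]. The Legendre–Lewy coordinates were used to make a linearized operator uniformly elliptic by Shankar and Yuan [SY]. Weak Harnack inequalities along chains of balls were used for Hessian bounds in [D] and [MS]. The Jacobian bound that ends §3 is a quantitative form of an area formula argument found in [L]. The translation argument in §4 goes back to Bedford and Taylor [BT], and Perron's method for viscosity solutions is due to Ishii [I].

## 2. Standard facts

Subsolutions and supersolutions are continuous and are understood in the viscosity sense. For continuous $v$, the inequality $D^2v\le NI$ means that $v-\frac N2|x|^2$ is concave. We use the operator norm on matrices. Besides elementary properties of convex and subharmonic functions, we quote only the following.

**(A) Weak Harnack inequality** (Krylov–Safonov; [CC, Theorem 4.8(1)], stated there for cubes). Let $I\le (a^{kl}(y))\le\Lambda I$, and let $\phi\ge0$ satisfy $a^{kl}\phi_{kl}\le0$ in $B_2(z)$ in the viscosity sense. Then

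$$\int_{B_1(z)}\phi^p\,dy\le C\inf_{B_1(z)}\phi^p,$$

where $p\in(0,1]$ and $C$ depend only on $n$ and $\Lambda$.

**(B) Interior regularity.** If $G$ is concave and uniformly elliptic, viscosity solutions of $G(D^2v)=\Theta$ are locally $C^{2,\alpha}$ (Evans–Krylov; [CC, Theorem 6.6]). If $G$ is locally $C^{2,\alpha}$ and $DG$ is positive definite, then $C^2$ solutions are $C^4$ [GT, Lemma 17.16]. If such a $G$ is real analytic, so are the solutions [M].

**(C) Functions of eigenvalues** ([B], [LS]). Let $f$ be any locally $C^{2,\alpha}$ function on $\mathbb R$, with $0<\alpha<1$. Then $F(A)=\sum f(\lambda_i(A))$ is locally $C^{2,\alpha}$. At $A=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, its first and second derivatives are

$$F^{ij}=f'(\lambda_i)\delta_{ij},\qquad D^2F[H,H]=-\sum_{i,j}c_{ij}H_{ij}^2,\qquad c_{ij}=\frac{f'(\lambda_j)-f'(\lambda_i)}{\lambda_i-\lambda_j}, \tag{4}$$

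where $c_{ij}=-f''(\lambda_i)$ if $\lambda_i=\lambda_j$.

From now on, $f$ and $F$ are those of (3). Thus $f\in C^{2,1}$ and

$$f'(t)=\frac1{1+\max(t,0)^2}.$$

By (4), $DF$ is positive definite, all $c_{ij}\ge0$, and $F$ is concave. Since $f<2$, we also have

$$F(A)\ge0\quad\Longrightarrow\quad\lambda_1(A)\ge0\ \text{ and }\ \lambda_n(A)\ge-2(n-1). \tag{5}$$

In §3 and §4 we assume $\Theta\ge0$.

## 3. The Hessian estimate

**Proposition 3.** *If $v\in C^4(B_1)$ solves (3), then $|D^2v(0)|\le\exp[C(n)(1+\operatorname{osc}_{B_1}v)]$.*

*Proof.* We may assume that the oscillation is finite. All constants below depend only on $n$. Write $\lambda_i=\lambda_i(D^2v)$, and set

$$K=4n,\qquad L=F^{ij}(D^2v)\,\partial_{ij},\qquad \phi=\frac1{K+\max(\lambda_1,1)}.$$

By (5), $K+\lambda_i\ge4$ for all $i$, and $|D^2v|\le1/\phi$. So we need a lower bound for $\phi(0)$. Differentiating (3) gives

$$Lv_k=0,\qquad Lv_{11}=-D^2F[D^2v_1,D^2v_1]. \tag{6}$$

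**Step 1: $L\phi\le0$ in the viscosity sense.** It suffices to touch $\phi$ from above, at each point $x_0$, by a $C^2$ function $g$ with $Lg(x_0)\le0$. If $\lambda_1(x_0)\le1$, take $g=1/(K+1)$.

If $\lambda_1(x_0)>1$, choose axes so that $D^2v(x_0)=\operatorname{diag}(\lambda_1,\dots,\lambda_n)$, and take $g=1/(K+v_{11})$. At $x_0$, the formula for $f'$ gives

$$\frac{f'(\lambda_j)}{c_{1j}}=\begin{cases}\dfrac{1+\lambda_1^2}{\lambda_1+\lambda_j}\ \le\ \lambda_1+1,&\lambda_j\ge0,\\[3mm] (1+\lambda_1^{-2})(\lambda_1+|\lambda_j|)\ \le\ \lambda_1+1+2|\lambda_j|,&\lambda_j<0.\end{cases} \tag{7}$$

By (5), this ratio is at most $K+\lambda_1$ for every $j$. For $j=1$ it equals $\frac12(\lambda_1+\lambda_1^{-1})$, which is at most $\frac12(K+\lambda_1)$. Hence (4) and (6) give

$$Lv_{11}=\sum_{i,j}c_{ij}v_{1ij}^2\ \ge\ c_{11}v_{111}^2+2\sum_{j>1}c_{1j}v_{11j}^2\ \ge\ \frac2{K+\lambda_1}\sum_jf'(\lambda_j)v_{11j}^2. \tag{8}$$

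Therefore, at $x_0$,

$$Lg=-\frac{Lv_{11}}{(K+\lambda_1)^2}+\frac{2\sum_jf'(\lambda_j)v_{11j}^2}{(K+\lambda_1)^3}\le0.$$

**Step 2: coordinates in which $L$ is uniformly elliptic.** Put

$$V(x)=v(x)-v(0)-Dv(0)\cdot x+\tfrac K2|x|^2,\qquad y(x)=DV(x).$$

Since $D^2V\ge4I$, we have $|y(x)-y(x')|\ge4|x-x'|$. So $y$ is a $C^3$ diffeomorphism of $B_1$ onto an open set, with $y(0)=0$. This open set contains $B_2(z)$ for every $z\in y(B_{1/2})$.

By (6), $L$ annihilates each component of $y$. In the $y$ coordinates, $L$ therefore has no first order terms:

$$L=a^{kl}\partial_{y_k}\partial_{y_l},\qquad (a^{kl})=D^2V\cdot DF(D^2v)\cdot D^2V.$$

The eigenvalues of $(a^{kl})$ are

$$\frac{(K+\lambda_i)^2}{1+\max(\lambda_i,0)^2}\in[1,\,1+K^2].$$

Regard $\phi$ as a function of $y$. By Step 1 and (A),

$$\int_{B_1(z)}\phi^p\,dy\le C\,m(z)\quad\text{for }z\in y(B_{1/2}),\qquad\text{where } m(z):=\inf_{B_1(z)}\phi^p. \tag{9}$$

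If $|z-z'|\le1$, then $B_1(z)\cap B_1(z')$ contains a ball of radius $\frac12$. So (9) gives a constant $C_0\ge1$ such that

$$m(z')\le C_0\,m(z)\qquad\text{for }z,z'\in y(B_{1/2}),\ |z-z'|\le1. \tag{10}$$

**Step 3: a star-shaped set.** Let $R=4\operatorname{osc}_{B_1}v+2K$. The convex function $v+\frac K2|x|^2$ has oscillation at most $R/4$ in $B_1$, so its gradient has length at most $R/2$ in $B_{1/2}$. Hence $|y|\le R$ in $B_{1/2}$. Since also $V(0)=0$ and $V\ge2|x|^2$, the set $S=\{V<\frac12\}$ satisfies

$$B_{1/(2R)}\subset S\subset B_{1/2}.$$

We claim that $y(S)$ is star-shaped about $0$. Let $z=y(x_0)$ with $x_0\in S$, and let $0\le\tau<1$. Consider

$$W(x)=V(x)-\tau z\cdot x=\tau\,\big(V(x)-z\cdot x\big)+(1-\tau)V(x).$$

The convex function $V(x)-z\cdot x$ is smallest at $x_0$, and $V=\frac12>V(x_0)$ on $\partial S$. Thus $W>W(x_0)$ on $\partial S$, and $W$ has a minimum point inside $S$. At that point $y=\tau z$, which proves the claim.

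**Step 4: conclusion.** Applying (10) along the segment from $0$ to $z\in y(S)$ gives

$$m(z)\le C_0^{R+1}m(0)\le C_0^{R+1}\phi(0)^p.$$

A maximal $1$-separated subset of $y(S)\subset\overline B_R$ has at most $(2R+1)^n$ points, and the unit balls about these points cover $y(S)$. Summing (9) over them,

$$\int_{y(S)}\phi^p\,dy\le C\,(2R+1)^n\,C_0^{R+1}\,\phi(0)^p.$$

On the other hand, $\phi^p\ge\phi$ and $\det D^2V\ge K+\lambda_1\ge 1/(2\phi)$. Therefore

$$\int_{y(S)}\phi^p\,dy=\int_S\phi^p\det D^2V\,dx\ge\tfrac12|S|\ge\tfrac12|B_{1/(2R)}|.$$

The two bounds together give $1/\phi(0)\le e^{C(n)R}$. ∎

## 4. Approximation by classical solutions

**Lemma 4.** *If $v$ is a viscosity solution of (3) in a ball, and $D^2v\le NI$ for some $N$, then $v\in C^4$.*

*Proof.* Choose a concave $C^{2,1}$ function $\tilde f\ge f$ with $\tilde f=f$ on $(-\infty,N]$ and $\inf\tilde f'>0$. By (4), the operator $\tilde F=\sum\tilde f(\lambda_i)$ is concave and uniformly elliptic.

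Since $\tilde F\ge F$, the function $v$ is a subsolution of $\tilde F(D^2v)=\Theta$. It is also a supersolution. Indeed, a test function touching $v$ from below has Hessian at most $NI$ at the contact point, and $\tilde F=F$ on such matrices. By (B), $v\in C^2$. So $v$ solves (3) classically, and (B) gives $v\in C^4$. ∎

We also need the usual closure properties of subsolutions. The concave function $F$ is the minimum of its tangent affine functions $\ell$. So $w$ is a subsolution of (3) exactly when it is a subsolution of every equation $\ell(D^2w)=\Theta$. After a linear change of variables and subtraction of a quadratic polynomial, each of these conditions says that $w$ is subharmonic.

It follows that subsolutions of (3) are preserved by translations, convex combinations, mollification, maxima, and suprema that are continuous. Mollifying and using (5) also shows that $w+n|x|^2$ is convex for every subsolution $w$ on $\mathbb R^n$.

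**Proposition 5.** *Let $u$ be a viscosity solution of (3) in $B_1$. For every $0<r<1$ and $\varepsilon>0$, there is a solution $v\in C^4(B_r)$ of (3) with $u\le v\le u+\varepsilon$ in $B_r$.*

*Proof.* **Step 1: the envelope.** Fix $r<s<t<1$, and let $Q=M(|x|^2-st)$. For all large $M$, we have $Q<u$ on $\overline B_s$ and $Q>u$ on $\partial B_t$. Then $u-Q$ has an interior maximum in $B_t$, so $F(D^2Q)\ge\Theta$. Increasing $M$, we get $F(D^2Q)>\Theta$.

Set $U=\max(u,Q)$ in $B_t$ and $U=Q$ elsewhere. This is a subsolution on $\mathbb R^n$, and $U=u$ on $\overline B_s$.

Take $0\le\chi\in C_c(B_s)$ with $\chi=1$ on $B_r$. The function $U+\varepsilon(\frac12+\chi)$ is a quadratic polynomial plus a compactly supported continuous function. Mollify it with uniform error less than $\varepsilon/2$. The result is a smooth function $\psi$ with $D^2\psi\le NI$ on $\mathbb R^n$ for some $N$, and

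$$\psi\ge U\ \text{ in }\mathbb R^n,\qquad \psi\le u+\varepsilon\ \text{ on }\partial B_s,\qquad \psi>u+\varepsilon\ \text{ in }B_r.$$

Let $\mathcal W$ be the set of subsolutions $w$ on $\mathbb R^n$ with $w\le\psi$, and put $v=\sup_{w\in\mathcal W}w$. Then $U\le v\le\psi$. The function $v+n|x|^2$ is convex and finite, so $v$ is continuous. Hence $v\in\mathcal W$.

**Step 2: $D^2v\le NI$.** For each $h\in\mathbb R^n$, the function

$$x\mapsto\tfrac12\big(v(x+h)+v(x-h)\big)-\tfrac N2|h|^2$$

is a subsolution. It lies below $\psi$, because $v\le\psi$ and $D^2\psi\le NI$. Hence it lies below $v$. This says that $v-\frac N2|x|^2$ is midpoint concave, and therefore concave.

**Step 3: $v\le u+\varepsilon$ in $B_s$.** For $0<\delta<1$, let $v_\delta$ be the mollification of $v$ at scale $\delta$. By concavity of $F$, the smooth function $w_\delta=(1-\delta)v_\delta+\delta Q$ satisfies $F(D^2w_\delta)>\Theta$. Since $u$ is a supersolution, $w_\delta-u$ has no local maximum in $B_s$. Letting $\delta\to0$ gives

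$$\max_{\overline B_s}(v-u)=\max_{\partial B_s}(v-u)\le\max_{\partial B_s}(\psi-u)\le\varepsilon.$$

**Step 4: $v$ is a supersolution in $B_r$.** By Step 3, $v<\psi$ in $B_r$. Suppose that $P\in C^2$ touches $v$ from below at $x_0\in B_r$ and $F(D^2P(x_0))>\Theta$. For small $\delta>0$, the function

$$\tilde P=P+\delta\,(\delta^2-|x-x_0|^2)$$

is a subsolution lying below $\psi$ in $B_{2\delta}(x_0)$. Also $\tilde P<v$ where $\delta<|x-x_0|<2\delta$. Replacing $v$ by $\max(v,\tilde P)$ in $B_{2\delta}(x_0)$ gives an element of $\mathcal W$ that exceeds $v$ at $x_0$. This contradicts the definition of $v$.

So $v$ is a viscosity solution in $B_r$, with $u\le v\le u+\varepsilon$ there. By Step 2 and Lemma 4, $v\in C^4(B_r)$. ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* Fix $0<d<\frac12$. For $0<\varepsilon\le1$, let $v^\varepsilon$ be given by Proposition 5 with $r=1-d$.

For $x_0\in B_{1-2d}$, the function $d^{-2}v^\varepsilon(x_0+d\,x)$ solves (3) in $B_1$. Its oscillation is at most $d^{-2}(1+\operatorname{osc}_{B_{1-d}}u)$, which is finite. Proposition 3 gives $D^2v^\varepsilon\le N_dI$ in $B_{1-2d}$, with $N_d$ independent of $\varepsilon$.

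Letting $\varepsilon\to0$, we get $D^2u\le N_dI$ in $B_{1-2d}$. Since $d$ is arbitrary, Lemma 4 shows that $u\in C^4(B_1)$. Proposition 3, applied to $u$ itself, gives (2). ∎

*Proof of Theorem 1.* The convex function $u$ is touched from below by an affine function, so $\Theta\ge0$. We check that $u$ is a viscosity solution of (3).

If $P\in C^2$ touches $u$ from above at $x_0$, then $D^2P(x_0)\ge0$ by convexity. Hence

$$F(D^2P(x_0))=\sum_i\arctan\lambda_i(D^2P(x_0))\ge\Theta.$$

If $P$ touches $u$ from below at $x_0$, then the inequality $f\le\arctan$ gives

$$F(D^2P(x_0))\le\sum_i\arctan\lambda_i(D^2P(x_0))\le\Theta.$$

By Theorem 2, $u\in C^4(B_1)$ and (2) holds. Finally, $u$ is a classical solution of (1), and the operator $A\mapsto\operatorname{tr}\arctan A$ is real analytic with derivative $(I+A^2)^{-1}>0$. By (B), $u$ is real analytic. ∎
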